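\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=1.15in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\renewcommand{\d}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\one}{\mathbf{1}}
\allowdisplaybreaks

\begin{document}

\title{Bundling Complements without Core Regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent A monopolist sells $N$ goods, and a premium multiplies the value of every bundle that contains a given core. \citet{Z} shows that a finite core-peripheral menu is optimal at all large premia if it is inclusive and satisfies a strict stochastic-dominance condition. I give a necessary and sufficient condition, valid for finite and infinite menus. The menu must serve all near-top buyers, and it must remain the best menu of core-containing bundles when serving these buyers has a small cost. The largest such cost determines the threshold premium up to constant factors. For an open dense set of densities no regularity condition remains: the threshold is finite if and only if the menu is the best menu of core-containing bundles and leaves a positive surplus to every buyer with a maximal value for some good. Exceptions exist. Even when the best such menu is unique, the equivalence holds for all densities only if there are no add-ons, and in that case it always holds.
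\end{abstract}

\noindent\textit{Keywords:} multidimensional screening, bundling, complementarity, core-peripheral menus, rationing.

\noindent\textit{JEL Classification:} D42, D82, D86.

\section{Introduction}

A firm whose add-ons work better with its base product still has a reason to sell them separately: a standalone add-on is an inferior option, and inferior options help to screen buyers. Does enough complementarity remove this reason entirely?

\citet{Z} poses the question in a model in which a premium $\alpha$ multiplies the value of the bundles that contain a core of goods. A \emph{core-peripheral} menu delivers the whole core with every purchase. Its \emph{upper threshold} is the premium from which it is optimal among all mechanisms. Zhong's main result on this threshold (Theorem~2 there) shows that it is finite under three hypotheses. The menu is finite. It is \emph{inclusive}, meaning that it serves each buyer who has the maximal value for some good. It is also \emph{strictly core-regular}, a first-order stochastic dominance condition that rules out ironing and must hold with slack. Of the three, only inclusivity is shown to be necessary.

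This paper determines when the threshold is finite. Call the seller's problem \emph{restricted} if only bundles that contain the core may be sold. That problem does not depend on the premium. Theorem~\ref{thm:main} shows that a core-peripheral menu, finite or not, has a finite threshold if and only if it is \emph{robustly inclusive}: it serves all near-top buyers and still solves the restricted problem when serving them costs a small amount $\kappa$. The threshold is of the exact order $1/\kappa$ for the largest such $\kappa$.

One would like to drop the word ``robustly.'' Two plain conditions are necessary for a finite threshold. The menu must solve the restricted problem, and it must be \emph{strictly inclusive}, leaving a positive surplus to each buyer with a maximal value. I settle whether they are also sufficient.
\begin{itemize}
\item They are sufficient for an open dense set of densities, for any number of goods and any core (Theorem~\ref{thm:generic}).
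\item They are not always sufficient. For every core that leaves at least one add-on, there is a smooth density whose unique restricted optimum is deterministic and strictly inclusive, yet is suboptimal at every premium (Theorem~\ref{thm:counter}).
\item Without add-ons the answer is complete for every density. Pure bundling is optimal at some premium if and only if every optimal bundle price lies below each good's maximal value (Proposition~\ref{prop:pure}).
\item They are sufficient under Zhong's \emph{weak} core regularity, so neither the slack nor the finiteness of the menu is needed (Proposition~\ref{prop:weak}).
\end{itemize}

The method is primal. A bundle without the core is useful to the seller only as a consolation prize for a buyer who is denied the core. The gain from such prizes is at most of order $1/\alpha$ times the amount withheld from near-top buyers. The main work is a converse: if the prizes are unprofitable, then withholding the core must already lose revenue at a linear rate in the restricted problem.

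Section~\ref{sec:model} sets out the model, Section~\ref{sec:method} states four estimates, and Section~\ref{sec:main} contains the results. The Appendix contains the proofs.

\subsection{Literature review}

\paragraph{Complementary goods.} The model, the threshold, inclusivity and core regularity are due to \citet{Z}. That paper also characterizes pure bundling at large premia under strict Myersonian regularity (Proposition~5), and it shows that raising the premium further makes every optimal menu core-peripheral (Proposition~4). I include a short proof of the latter fact for completeness. \citet{CG} characterize the optimum for two goods with a symmetric density, including the switch to pure bundling near $\alpha=1.21$ for uniform values. They also derive necessary conditions for more goods. \citet{HH} give a different sufficient condition for pure bundling with non-additive values, based on how relative values vary with the value of the grand bundle.

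\paragraph{Perturbations and duality.} The positivity condition that I maintain is the strict form of the one in \citet{MM}. Pushing allocations to the boundary of the feasible set while holding boundary utilities fixed is the idea of \citet{P}; see also \citet{CG}. I use a quantitative version. Lemma~\ref{lem:strict} refines the added-option argument in Theorem~4 and Proposition~5 of \citet{Z}, where the boundary case is credited to Yi-Chun Chen. The certificate in Theorem~\ref{thm:counter} is a convex-dominance certificate in the sense of \citet{DDT}. The link between linear growth of an objective and stability of its solutions is familiar from the theory of weak sharp minima \citep{BF}.

\section{Model}\label{sec:model}

\subsection{Preferences}

The assumptions are the standing assumptions of Section~4 of \citet{Z}. There are $N\ge2$ goods. The buyer's type $x$ lies in $D=\prod_j[0,\bar v_j]$ and has a density $f\in C^2(D)$ with
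\[
f>0,\qquad \rho:=(N+1)f+x\cdot\nabla f>0\qquad\text{on }D .
\]
Write $\mathscr D$ for the set of such functions, with the $C^2$ topology. The scale of $f$ does not affect optimality, so I do not require $\int f=1$. Let $L\ge1$ be such that $f$, $\rho$ and every $\bar v_jf$ take values in $[1/L,L]$.

The core $C\subseteq[N]$ is nonempty, and $P=[N]\setminus C$ is the set of add-ons. Bundle $B$ is worth $\alpha\sum_{i\in B}x_i$ if $B\supseteq C$, and $\sum_{i\in B}x_i$ otherwise. I measure values and prices in units of $\alpha$ and put $\theta=1/\alpha$. Write
\[
t=\sum_{i\in C}x_i,\quad z=(x_j)_{j\in P},\quad s=\sum_jx_j,\quad \bar s=\sum_j\bar v_j,\quad \underline v=\min_j\bar v_j .
\]
The \emph{top faces} are $F_j=D\cap\{x_j=\bar v_j\}$. The \emph{depth} of a type is $d(x)=\min_j(\bar v_j-x_j)$, and $S_\delta=D\cap\{d<\delta\}$ is the set of \emph{near-top} buyers.

\subsection{Menus and revenue}

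An option is a lottery over bundles with a price $p\ge0$. It yields the utility $q\cdot x-p$, where $q$ lies in
\[
Q_\theta=\operatorname{conv}\bigl(\{\one_B:B\supseteq C\}\cup\{\theta\one_B:B\not\supseteq C\}\bigr).
\]
These sets increase with $\theta$. For $\theta\le1$, $Q_\theta$ consists of the vectors
\begin{equation}\label{eq:q}
q=\lambda(\one_C,a)+(1-\lambda)\theta q',\qquad \lambda\in[0,1],\ a\in[0,1]^P,\ q'\in[0,1]^N,
\end{equation}
and $\lambda$ can be taken to be the probability that the lottery contains the core.

A menu is a compact set of options that includes the outside option. I identify it with its indirect utility, the maximum of its options, which is a convex function on $\R^N$. Let $\U_\theta$ be the set of these functions. It is convex, because menus can be mixed option by option. The revenue of $W\in\U_\theta$ is $\int_D(x\cdot\nabla W-W)f\d x$, which by the divergence theorem equals
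\begin{equation}\label{eq:R}
R(W)=\int W\d\mu^+-\int_DW\rho\d x,\qquad \mu^+:=\sum_j\bar v_jf\,\mathrm{d}y|_{F_j}.
\end{equation}
Here $\mathrm{d}y$ is surface measure. I write $R_f$ when the density varies and $\|\mu^+\|$ for the total mass of $\mu^+$. A menu is \emph{optimal at $\alpha$} if it maximizes $R$ on $\U_{1/\alpha}$.

The \emph{restricted problem} maximizes $R$ on $\U_0$. A restricted menu $g\in\U_0$ is a function of $(t,z)$. Its \emph{loss} and its \emph{rationing probability} are
\[
\Delta(g):=\max_{\U_0}R-R(g),\qquad r_g(t,z):=1-\partial_t^+g(t,z).
\]
For almost every type, $r_g$ is the probability of receiving nothing. It takes values in $[0,1]$, is nonincreasing in $t$, and satisfies $r_g\le1-\partial_jg$ for every good $j$.

Prices above $\bar s$ are irrelevant in the restricted problem. Compactness in the Hausdorff metric therefore shows that the restrictions of $\U_0$ to $D$ form a compact subset of $C(D)$, so the maximum is attained.

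\subsection{Core-peripheral menus and the question}

A menu is \emph{core-peripheral} if all its options other than the outside option have $\lambda=1$. Its utility is
\[
U=(t+\chi(z))^+,\qquad \chi(z)=\max_{(a,p)}\{a\cdot z-p\}.
\]
Core-peripheral utilities form a closed subset of $\U_0$ in $C(D)$. As in \citet{Z}, the statement that every optimal menu is core-peripheral refers to the options taken by almost every type.

If $U$ is optimal at one premium, it solves the restricted problem and is optimal at every higher premium, because $U\in\U_0\subseteq\U_\theta$ and $\U_\theta$ increases with $\theta$. Its \emph{upper threshold} $\alpha^*(U)$ is the infimum of the premia at which it is optimal, with $\inf\varnothing=\infty$. The question is when $\alpha^*(U)<\infty$.

For any menu $W$, let $m(W):=\min_jW(\bar v_je_j)$. By monotonicity this is the least utility on the top faces. The menu is \emph{strictly inclusive} if $m(W)>0$.

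\section{The Method: Shortfall and Rationing}\label{sec:method}

The first estimate applies to all menus, finite or not.

\begin{lemma}[Strict inclusivity]\label{lem:strict}
Every menu that is optimal at some premium $\alpha>0$ is strictly inclusive.
\end{lemma}

For $g\in\U_0$ and $0<h\le\underline v$, define the \emph{shortfall} $E_h(g)=\sum_jE^j_h(g)$ by
\[
E^j_h(g):=\int_{F_j}\bigl[h-g(y)+g(y-he_j)\bigr]\d y=\int_{D\cap\{x_j>\bar v_j-h\}}(1-\partial_jg)\d x .
\]
It measures how often buyers near the top in a good fail to receive that good. It is convex and nondecreasing in $h$ and vanishes at $h=0$. Hence
\begin{equation}\label{eq:E}
\int_{S_h}r_g\d x\le E_h(g)\le\frac h{h'}E_{h'}(g)\qquad(0<h\le h'\le\underline v).
\end{equation}

\begin{lemma}[Reduction to the restricted problem]\label{lem:reduce}
Let $0<h:=\theta\bar s\le\underline v$. For every $W\in\U_\theta$ there is $g\in\U_0$ with
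\begin{equation}\label{eq:reduce}
R(W)\le R(g)+\sum_j\int_{F_j}\bigl[h-g(y)+g(y-he_j)\bigr]\d\mu^+(y).
\end{equation}
Consequently, if $E_\delta\le A\Delta$ on $\U_0$ for some $A\ge1$ and $\delta\le\underline v$, then every restricted optimum is optimal at every $\alpha\ge LA\bar s/\delta$.
\end{lemma}

The shortfall counts missing add-ons as well as a missing core, and it includes types arbitrarily close to the top faces. The next lemma shows that only rationing of the core at a positive depth matters. Put $\delta_0:=\min\{\underline v/4,\,1/(4L^2)\}$. From now on, $K\ge1$ denotes a constant that may change between lines and, unless stated otherwise, depends only on $D$, $C$, $L$ and $\delta$.

\begin{lemma}[Top layer]\label{lem:top}
For $0<\delta\le\delta_0$ there is $\eta\in(0,\delta]$, depending only on $D,C,L,\delta$, such that
\[
E_\delta(g)\le K\Bigl[\Delta(g)+\int_{S_{2\delta}\setminus S_\eta}t\,r_g\d x\Bigr]\qquad\text{for all }g\in\U_0 .
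\]
\end{lemma}

The last lemma moves this rationing down to the lowest buyers served. Let $U=(t+\chi)^+$ be core-peripheral, and let $b(z):=\max\{0,-\chi(z)\}$ be the least core value that it serves at $z$. With $\tau:=\eta/2$, define
\begin{gather*}
Z:=\{x\in D:\ b(z)<t<b(z)+\tau,\ \ z_j\le\bar v_j-2\tau\text{ for all }j\in P\},\\
J(g):=\int_Z\int_0^\tau r_g(t+v,z)\d v\d x .
\end{gather*}

\begin{lemma}[Entry layer]\label{lem:entry}
Let $0<\delta\le\min\{\delta_0,m(U)/4\}$. Then $U>0$ and $d\ge\tau$ on $Z$, and
\[
E_\delta(g)\le K\,[\Delta(g)+J(g)]\qquad\text{for all }g\in\U_0 .
\]
\end{lemma}

\noindent The proofs are in Appendix~\ref{app:method}.

\section{Core-Peripheral Bundling}\label{sec:main}

\subsection{Upper threshold: a necessary and sufficient condition}

Consider first two uniform goods on $[0,1]^2$, both in the core. Restricted menus are mixtures of posted prices, and the only optimal price is $\sqrt{2/3}$. Fix $\delta<1-\sqrt{2/3}$. A price that turns away some buyer in $S_\delta$ exceeds $1-\delta$, so it loses a fixed amount of revenue. A small cost of serving the buyers in $S_\delta$ would therefore not change the seller's choice. This property turns out to be the general criterion.

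\begin{definition}[Robust inclusivity]
A core-peripheral menu $U$ is \emph{robustly inclusive} if, for some $\delta,\kappa>0$,
\begin{equation}\label{eq:robust}
R(g)+\kappa\int_{S_\delta}r_g\,f\d x\le R(U)\qquad\text{for all }g\in\U_0 .
\end{equation}
Let $\kappa_\delta(U)$ be the largest $\kappa\le1$ for which \eqref{eq:robust} holds.
\end{definition}

Taking $g=U$ shows that $U$ serves almost every buyer in $S_\delta$. Inequality \eqref{eq:robust} then says that $U$ solves the restricted problem when serving such a buyer costs $\kappa$. The condition involves neither the premium nor any bundle that lacks the core.

\begin{theorem}[Exact criterion]\label{thm:main}
For every $f\in\mathscr D$, every core, and every core-peripheral menu $U$, the following are equivalent:
\begin{enumerate}[(i)]
\item $U$ is optimal at some premium;
\item $U$ is robustly inclusive;
\item at all sufficiently large premia, $U$ is optimal and every optimal menu is core-peripheral.
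\end{enumerate}
In that case $U$ is strictly inclusive, and for $0<\delta\le\min\{\delta_0,m(U)/4\}$ we have $\kappa_\delta(U)>0$ and
\[
\frac1{K\,\kappa_\delta(U)}\le\max\{1,\alpha^*(U)\}\le\frac K{\kappa_\delta(U)} .
\]
\end{theorem}

\noindent The proof is in Appendix~\ref{app:main}.

\subsection{Generic densities: no regularity condition}

A finite threshold requires restricted optimality and, by Lemma~\ref{lem:strict}, strict inclusivity. These two conditions can fail to be sufficient only on a knife edge.

\begin{theorem}[Generic sufficiency]\label{thm:generic}
Fix $D$ and $C$.
\begin{enumerate}[(i)]
\item For every $L\ge1$ and $m>0$ there are $\psi\in C^\infty(D)$ and $K,\varepsilon_0>0$ with the following property. Let $f\in\mathscr D$ obey the bounds $L$, and let $U$ be a core-peripheral restricted optimum under $f$ with $m(U)\ge m$. Then, for $0<\varepsilon\le\varepsilon_0$, we have $f+\varepsilon\psi\in\mathscr D$, and under $f+\varepsilon\psi$ the same menu $U$ has $\alpha^*(U)\le K/\varepsilon$.
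\item There is an open dense set $\mathscr O\subseteq\mathscr D$ such that, for every $f\in\mathscr O$ and every core-peripheral menu $U$,
\[
\alpha^*(U)<\infty\iff U\text{ solves the restricted problem and is strictly inclusive.}
\]
\end{enumerate}
\end{theorem}

The function $\psi$ is a change in the density that acts on revenue like a fine on rationing. It exists because Lemma~\ref{lem:top} confines the relevant rationing to a positive depth. The proof is in Appendix~\ref{app:generic}. The densities with a finite threshold contain a nonempty open set for every box and core (Remark~\ref{rem:open}), so part (ii) is not vacuous.

\subsection{Exceptional densities: inclusivity is not enough}

\begin{theorem}[Failure of sufficiency]\label{thm:counter}
For every $N\ge2$ and every core $C\ne[N]$, there are a box $D$, a $C^\infty$ density in $\mathscr D$, and a deterministic core-peripheral menu $U$ with two selling options, such that:
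\begin{enumerate}[(i)]
\item $U$ is strictly inclusive;
\item $U$ is the only utility function on $D$ that solves the restricted problem;
\item $U$ is not optimal at any premium.
\end{enumerate}
\end{theorem}

In the example, the restricted seller is indifferent to first order about offering the grand bundle with probability slightly below one. Giving an add-on to the losers of this lottery makes the offer strictly profitable, however large the premium is. The proof is in Appendix~\ref{app:counter}.

The example contradicts no theorem of \citet{Z}. It shows that the equivalence between a finite threshold and inclusivity, stated in the abstract of that paper, needs a qualification even for a unique restricted optimum. Combined with Theorem~\ref{thm:generic}(i), it also yields menus with a finite threshold that are not even weakly core-regular (Remark~\ref{rem:irregular}).

\subsection{Pure bundling and weakly regular menus}

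Without add-ons, no assumption on the distribution of the bundle's value is needed.

\begin{proposition}[Pure bundling]\label{prop:pure}
Let $C=[N]$ and $\pi(p):=p\int_{D\cap\{t\ge p\}}f\d x$. Pure bundling is optimal at some premium if and only if every maximizer of $\pi$ is smaller than $\underline v$. In that case the maximizer is unique, and pure bundling at that price is uniquely optimal at every $\alpha>\bar s/h$, where $h\in(0,\underline v)$ is any number with
\[
h\,\|\mu^+\|\le\max_p\pi(p)-\max_{p\ge\underline v-h}\pi(p).
\]
\end{proposition}

Thus ``a strictly inclusive, core-peripheral, unique restricted optimum has a finite threshold'' is true for all boxes and densities exactly when $C=[N]$.

For a general core, put $c(h):=\sum_{i\in C}h_i+\sum_{j\in P}h_j^+$ for $h\in\R^N$. A \emph{monotone plan} for a core-peripheral menu $U$ is a coupling $\gamma(\mathrm{d}y,\mathrm{d}x)$ of $\mu^+$ and $\rho\one_{\{U>0\}}\mathrm{d}x$ such that
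\[
U(y)-U(x)=c(y-x)\ge0\qquad\gamma\text{-almost everywhere.}
\]
This extends the weak core regularity of \citet{Z} to infinite menus. For a finite menu, that condition requires the following on the cell of each selling option $(a,p)$: $\mu^+$ first-order dominates $\rho\,\mathrm{d}x$ in the statistics $t+a\cdot z$, $(a_jz_j)_j$ and $(-(1-a_j)z_j)_j$. By the theorem of \citet{S}, such dominance is equivalent to a coupling in which all the statistics are ordered. The displacements $h=y-x$ then satisfy $a_jh_j=h_j^+$ and $U(y)-U(x)=c(h)\ge0$. For an inclusive menu, the sum of these couplings over the cells is a monotone plan; see Appendix~B of \citet{Z}.

\begin{proposition}[Weak regularity suffices]\label{prop:weak}
A core-peripheral menu $U$ with a monotone plan has a finite upper threshold if and only if it is strictly inclusive. The threshold is then bounded in terms of $D$, $C$, $L$ and $m(U)$ alone.
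\end{proposition}

Every menu covered by Theorem~2 of \citet{Z} is weakly core-regular, and by Lemma~\ref{lem:strict} it is strictly inclusive. Proposition~\ref{prop:weak} therefore covers it as well. Both propositions are proved in Appendix~\ref{app:apps}.

\section{Conclusion}

Strong complementarity justifies a core-peripheral menu exactly when the seller, confined to bundles that contain the core, strictly prefers not to ration near-top buyers. For generic densities this reduces to restricted optimality and strict inclusivity, and Theorem~\ref{thm:counter} shows that genericity cannot be dropped.

The results keep the assumption $\rho>0$ and do not treat densities that are singular at the boundary. With add-ons, they reduce the question to the restricted problem but do not solve that problem in closed form. I also do not know whether the set of densities with a finite threshold is itself open.

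\appendix

\section{Proofs for the method}\label{app:method}

Let $n=|C|$ and $D_C=\prod_{i\in C}[0,\bar v_i]$, with generic point $\omega$. Two facts are used repeatedly. First, under Lebesgue measure on $D_C$, the sum $t$ has the density $t^{n-1}/(n-1)!$ below $\min_{i\in C}\bar v_i$. Hence, for $u$ in that range,
\begin{equation}\label{eq:simplex}
\int_{D_C}(u-t)^+\d\omega=\frac{u^{n+1}}{(n+1)!},\qquad \int_{D_C}t\,\one_{\{t<u\}}\d\omega=\frac{n\,u^{n+1}}{(n+1)!}.
\end{equation}
Second, for fixed $z$, the function $r_g(\cdot,z)$ is an average of indicators $\one_{\{t<u\}}$ with $u\in[-\infty,\infty]$. A linear inequality in $r_g(\cdot,z)$ need only be checked on these indicators.

\begin{proof}[Proof of Lemma~\ref{lem:strict}]
Suppose $W\in\U_\theta$ and $W(y^*)=0$ at $y^*=\bar v_je_j$. Put $\beta=\min\{1,\theta\}$ and $\ell=\max\{1,\theta\}$. Then $\beta e_j\in Q_\theta$, and $W$ is $\ell$-Lipschitz in $x_j$.

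Let $\Gamma(u)$ be the surface measure of $\{y\in F_j:W(y)<u\}$, which is positive for $u>0$. By convexity, contraction toward $y^*$ by a factor $k\in(0,1]$ maps $\{W<u\}$ into $\{W<ku\}$. Thus $\Gamma(ku)\ge k^{N-1}\Gamma(u)$.

Add the option $\beta(x_j-\bar v_j+\varepsilon)$. Utility rises by $w=(\beta(x_j-\bar v_j+\varepsilon)-W)^+\le\beta\varepsilon$. On $F_j$, $w\ge\beta\varepsilon/2$ wherever $W<\beta\varepsilon/2$. If $w(y-ue_j)>0$ with $y\in F_j$, then $u<\varepsilon$ and $W(y)<2\ell\varepsilon$. By \eqref{eq:R}, revenue rises by at least
\[
\frac{\beta\varepsilon}{2L}\Gamma(\beta\varepsilon/2)-L\beta\varepsilon^2\,\Gamma(2\ell\varepsilon)\ge\beta\varepsilon\,\Gamma(\beta\varepsilon/2)\Bigl[\frac1{2L}-L\varepsilon\Bigl(\frac{4\ell}\beta\Bigr)^{N-1}\Bigr].
\]
This is positive for small $\varepsilon$, so $W$ is not optimal.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:reduce}]
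Here $\theta\le1$. Form $g$ by deleting the term $(1-\lambda)\theta q'$ in \eqref{eq:q} from every option of $W$, keeping the prices. Then $g\le W$ on $D$.

Let $o$ be an option of $W$, and let $o_0$ be its image. For $y\in F_j$ we have $o(y)\le o_0(y)+(1-\lambda)h$ and $o_0(y)\le o_0(y-he_j)+\lambda h$. Hence $W(y)\le g(y-he_j)+h$. Inserting the two bounds in \eqref{eq:R} gives \eqref{eq:reduce}.

If $\alpha\ge LA\bar s/\delta$, then $h\le\delta/(LA)$. By \eqref{eq:E}, the last term of \eqref{eq:reduce} is at most $LE_h(g)\le L(h/\delta)A\Delta(g)\le\Delta(g)$. Thus $R(W)\le\max_{\U_0}R$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:top}]
\emph{Step 1: core goods.} For $j\in C$ we have $1-\partial_jg=r_g$, and $t\ge\underline v/2$ where $x_j>\bar v_j-\delta$. Hence $E^j_\delta(g)\le K\int_{S_{2\delta}}t\,r_g\d x$.

\emph{Step 2: add-ons.} Fix $j\in P$ and $h\in[\delta,2\delta]$, and put $k=\bar v_j-h$. For each option $(\lambda,a,p)$ of $g$, add the option with $a_j$ raised to $1$ and price $p+\lambda(1-a_j)k$. Call the new restricted menu $g'$. A new option exceeds its parent by $\lambda(1-a_j)(z_j-k)$, so $g'=g$ where $z_j\le k$. Suppressing the other add-on coordinates, $g'(t,k+u)=g(t+u,k)$ for $u\ge0$. Therefore $0\le g'-g=A_u-B_u$ at $z_j=k+u$, where
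\[
A_u:=u-g(t,k+u)+g(t,k),\qquad B_u:=\int_0^ur_g(t+v,k)\d v\ge0 .
\]
The function $A_u$ is nondecreasing in $u$, and $\int_{F_j}A_h\d y=E^j_h(g)$. Discarding the gain on the other top faces, \eqref{eq:R} gives
\[
\Delta(g)\ge R(g')-R(g)\ge\frac1L\int_{F_j}(A_h-B_h)\d y-Lh\int_{F_j}A_h\d y .
\]
Since $Lh\le1/(2L)$, it follows that
\begin{equation}\label{eq:addon}
E^j_\delta(g)\le E^j_h(g)\le2L\Delta(g)+2\int_{F_j}B_h\d y .
\end{equation}

For every $z$,
\[
\int_{D_C}\int_0^hr_g(t+v,z)\d v\d\omega\le K\int_{D_C}t\,r_g(t,z)\d\omega .
\]
Indeed, for the indicator $\one_{\{t<u\}}$ with $u\le\underline v$, this follows from \eqref{eq:simplex}. For $u>\underline v$, the left side is bounded and the integral on the right is bounded away from zero. Apply this at $z_j=\bar v_j-h$ and average \eqref{eq:addon} over $h\in[\delta,2\delta]$. The result is $E^j_\delta(g)\le K[\Delta(g)+\int_{S_{2\delta}}t\,r_g\d x]$.

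\emph{Step 3: removing the thinnest layer.} Summing over goods gives
\[
E_\delta(g)\le K_1\Bigl[\Delta(g)+\int_{S_{2\delta}}t\,r_g\d x\Bigr].
\]
By \eqref{eq:E}, $\int_{S_\eta}t\,r_g\d x\le\bar s(\eta/\delta)E_\delta(g)$. Choose $\eta\le\delta$ with $K_1\bar s\eta/\delta\le1/2$, and absorb this part into the left side.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:entry}]
Write $m=m(U)\ge8\tau$. For $i\in C$ we have $\bar v_i+\chi(z)\ge m$ and $\bar v_i\ge m$, so $b(z)\le\bar v_i-m$. On $Z$, therefore, $x_i\le t<\bar v_i-\tau$ for $i\in C$, which gives $d\ge\tau$. Also $U>0$ on $Z$, because $t>b(z)$.

By Lemma~\ref{lem:top}, it suffices to prove
\begin{equation}\label{eq:fiber}
\int_{S_{2\delta}\setminus S_\eta}t\,r_g\d x\le KJ(g).
\end{equation}
On $S_{2\delta}\setminus S_\eta$ we have $z_j\le\bar v_j-2\tau$ for all $j\in P$, and $U\ge m-2\delta>\tau$. Fix such a $z$, write $b=b(z)$, and compare the integrals over $D_C$ for the indicator $\one_{\{t<u\}}$.
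\begin{itemize}
\item If $u\ge b+\tau$, the integral on the left is at most $\bar s|D_C|$. The one on the right is at least $\int_b^{b+\tau}(b+\tau-t)\,t^{n-1}\d t/(n-1)!\ge\tau^{n+1}/(n+1)!$.
\item If $u<b+\tau$ and $b>0$, then $t<u$ implies $U<\tau$. The left side vanishes.
\item If $u<\tau$ and $b=0$, then by \eqref{eq:simplex} the integral on the left is at most $n$ times the one on the right.
\end{itemize}
Averaging over $u$ and integrating over $z$ proves \eqref{eq:fiber}.
\end{proof}

\section{Proof of the exact criterion}\label{app:main}

The proof uses one operation on menus. Let $0\le\theta'<\theta\le1$ and $W\in\U_{\theta'}$. Keep the outside option, and replace each option $o$ of $W$ by the $N$ options
\[
o(x)-(\theta-\theta')(1-\lambda_o)(\bar v_j-x_j),\qquad j\in[N].
\]
By \eqref{eq:q}, these are feasible at $\theta$. The new utility is
\begin{equation}\label{eq:hat}
\widehat W(x)=\Bigl(\max_o\bigl\{o(x)-(\theta-\theta')(1-\lambda_o)\,d(x)\bigr\}\Bigr)^+ .
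\end{equation}
It equals $W$ on the top faces and is at most $W$ on $D$. Hence
\begin{equation}\label{eq:hatgain}
R(\widehat W)=R(W)+\int_D(W-\widehat W)\rho\d x .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Step 1: (ii) implies (i).} Inequality \eqref{eq:robust} survives a decrease in $\delta$ or $\kappa$, so assume $\delta\le\delta_0$ and $\kappa\le1$. It shows that $U$ is a restricted optimum and that $\int_{S_\delta}r_g\d x\le L\Delta(g)/\kappa$. Lemma~\ref{lem:top}, applied with $\delta/2$, gives $E_{\delta/2}\le(K/\kappa)\Delta$. By Lemma~\ref{lem:reduce}, $U$ is optimal at every $\alpha\ge K/\kappa$.

\emph{Step 2: (i) implies (ii).} Let $U$ be optimal at $\alpha=1/\theta$; we may assume $\theta\le1$. By Lemma~\ref{lem:strict}, $m(U)>0$. Take $\delta\le\min\{\delta_0,m(U)/4\}$.

Fix $g\in\U_0$ and put $g_\varepsilon=(1-\varepsilon)U+\varepsilon g\in\U_0$. Apply \eqref{eq:hat} to $g_\varepsilon$ with $\theta'=0$. A restricted option has slope $\lambda_o$ in $t$, so
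\[
\widehat{g_\varepsilon}(x)=\bigl(g_\varepsilon(t+\theta d(x),z)-\theta d(x)\bigr)^+ .
\]
At a point of $Z$, $U$ has slope one in $t$, and it keeps that slope at all larger $t$. Hence on $Z$
\[
g_\varepsilon-\widehat{g_\varepsilon}=\min\Bigl\{g_\varepsilon,\ \varepsilon\int_0^{\theta d(x)}r_g(t+v,z)\d v\Bigr\}.
\]
Optimality of $U$ gives $R(\widehat{g_\varepsilon})\le R(U)=R(g_\varepsilon)+\varepsilon\Delta(g)$. By \eqref{eq:hatgain}, $\varepsilon\Delta(g)\ge\int_Z(g_\varepsilon-\widehat{g_\varepsilon})\rho\d x$.

Divide by $\varepsilon$ and let $\varepsilon\downarrow0$. Since $U>0$ and $d\ge\tau$ on $Z$, Fatou's lemma yields
\[
\Delta(g)\ge\frac1L\int_Z\int_0^{\theta\tau}r_g(t+v,z)\d v\d x\ge\frac\theta L\,J(g).
\]
The last inequality holds because $r_g$ is nonincreasing in $t$. Lemma~\ref{lem:entry} and \eqref{eq:E} now give
\[
\int_{S_\delta}r_gf\d x\le LE_\delta(g)\le\frac K\theta\,\Delta(g).
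\]
Thus \eqref{eq:robust} holds, with $\kappa_\delta(U)\ge\theta/K$. Letting $1/\theta\downarrow\max\{1,\alpha^*(U)\}$ proves the lower bound of the theorem. Step 1 with $\kappa=\kappa_\delta(U)$ proves the upper bound.

\emph{Step 3: (i) implies (iii).} Let $U$ be optimal at $1/\theta$ with $\theta\le1$, and let $W$ be optimal at $1/\theta'$ with $0<\theta'<\theta$. Then $R(W)=R(U)\ge R(\widehat W)$, so $\widehat W=W$ on $D$ by \eqref{eq:hatgain}.

Let $x$ be an interior point at which $W$ is differentiable; almost every type is such a point. All options that are best at $x$ have the gradient $\nabla W(x)$. If $W(x)=0$, this gradient is zero, and $x$ takes the outside option. If $W(x)>0$, then \eqref{eq:hat} and $d(x)>0$ show that some best option has $\lambda=1$. The core coordinates of $\nabla W(x)$ then equal one. Since $\theta'<1$, \eqref{eq:q} forces $\lambda=1$ for every best option. Hence $W$ is core-peripheral.

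Finally, (iii) plainly implies (i).
\end{proof}

\section{Proof of generic sufficiency}\label{app:generic}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
Steps 1 to 3 prove (i), and Step 4 deduces (ii). Put $\delta=\min\{\delta_0,m/4\}$, and take $\eta$ from Lemma~\ref{lem:top}. The loss $\Delta$ is computed under $f$.

\emph{Step 1: the excluded types.} Let $O:=D\cap\{s\le\underline v/L^2\}$. I claim that
\begin{equation}\label{eq:origin}
U=0\text{ on }O,\qquad\int_Og\d x\le L\Delta(g)\quad\text{for all }g\in\U_0 .
\end{equation}
For $0<k\le m$, raising all prices by $k$ changes revenue by $\int\min\{k,U\}\rho\d x-k\|\mu^+\|\le0$. Letting $k\downarrow0$ gives $\int_{\{U>0\}}\rho\le\|\mu^+\|$. The divergence theorem gives $\int_D\rho-\|\mu^+\|=\int_Df$. Therefore $\int_{\{U=0\}}\rho\ge|D|/L$.

The set $\{U=0\}$ lies in $\{t\le-\chi(0)\}$, whose volume is at most $-\chi(0)|D|/\underline v$. Hence $-\chi(0)\ge\underline v/L^2$. Since $U\le(s+\chi(0))^+$ on $D$, the first claim follows.

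For the second, consider the restricted menu $g'=((1-\varepsilon)(t+\chi)+\varepsilon g)^+$. It equals $(1-\varepsilon)U+\varepsilon g$ on $\{U>0\}$, which contains the top faces. Hence
\[
0\ge R(g')-R(U)=-\varepsilon\Delta(g)+\int_{\{U=0\}}(\varepsilon g-g')\rho\d x .
\]
On $\{U=0\}$ we have $0\le g'/\varepsilon\le g$, and $g'/\varepsilon\to0$ wherever $t+\chi<0$. Dividing by $\varepsilon$ and passing to the limit gives $\int_{\{U=0\}}g\rho\le\Delta(g)$. This proves \eqref{eq:origin}.

\emph{Step 2: a fine on rationing.} Choose a smooth $\phi\ge0$ on $\R^N$ that equals one on $\{\eta\le d\le2\delta\}$ and has support in $\{\eta/2<d<3\delta\}$. Define
\[
\Lambda(g):=\int_D\phi\,t\,r_g\d x,\qquad\xi:=\sum_{i\in C}\partial_i(x_i\phi).
\]
Lemma~\ref{lem:top} gives $E_\delta\le K[\Delta+\Lambda]$. Also $\Lambda(U)=0$, because $U>0$ on $S_{3\delta}$.

Now $t\,r_g=t-\sum_{i\in C}x_i\partial_ig$ almost everywhere, and $x_i\phi$ vanishes at $x_i=0$ and at $x_i=\bar v_i$. Integration by parts therefore gives
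\[
\Lambda(g)=\Lambda(g)-\Lambda(U)=\int_D(g-U)\,\xi\d x .
\]
For $x\in\R^N_+\setminus\{0\}$, put
\[
\psi_0(x):=-\int_1^\infty u^N\xi(ux)\d u .
\]
The integrand vanishes once $ux$ leaves $D$. Thus $\psi_0$ is smooth and vanishes on the top faces. Integration by parts in $u$ gives $(N+1)\psi_0+x\cdot\nabla\psi_0=\xi$.

Let $\psi:=\zeta\psi_0$, where $\zeta$ is smooth, vanishes near the origin, and equals one on $D\setminus O$. Then $\psi\in C^\infty(D)$ depends only on $D,C,L,m$, and it vanishes on the top faces. The function $(N+1)\psi+x\cdot\nabla\psi-\xi$ is bounded and vanishes off $O$. Formula \eqref{eq:R} is linear in the density, so with \eqref{eq:origin} we obtain
\[
R_\psi(U)-R_\psi(g)=\int_D(g-U)\bigl[(N+1)\psi+x\cdot\nabla\psi\bigr]\d x\ge\Lambda(g)-K\Delta(g).
\]

\emph{Step 3: the perturbed density.} For $\varepsilon$ below some $\varepsilon_0$ that depends only on $D,C,L,m$, we have $f+\varepsilon\psi\in\mathscr D$, and for all $g\in\U_0$
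\[
R_{f+\varepsilon\psi}(U)-R_{f+\varepsilon\psi}(g)\ge(1-K\varepsilon)\Delta(g)+\varepsilon\Lambda(g)\ge\varepsilon\,[\Delta(g)+\Lambda(g)]\ge\frac\varepsilon KE_\delta(g).
\]
So $U$ is a restricted optimum under $f+\varepsilon\psi$, and Lemma~\ref{lem:reduce} for that density gives $\alpha^*(U)\le K/\varepsilon$.

\emph{Step 4: the open dense set.} Let $\mathscr N$ be the set of densities that have a core-peripheral restricted optimum. Let $\mathscr I$ be the set of densities all of whose restricted optima are strictly inclusive.

The map $(f,g)\mapsto R_f(g)$ is continuous and $\U_0$ is compact in $C(D)$. The set of restricted optima is therefore compact and upper hemicontinuous in $f$. It follows that $\mathscr N$ is closed in $\mathscr D$ and that $\mathscr I$ is open. Moreover, each $f\in\mathscr I$ has a neighborhood on which $m(\cdot)$ has a positive lower bound over all restricted optima. The boundary of an open or a closed set is closed and nowhere dense, so
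\[
\mathscr O:=\mathscr D\setminus(\partial\mathscr N\cup\partial\mathscr I)
\]
is open and dense.

The forward implication in (ii) holds for every density, by Lemma~\ref{lem:strict}. For the converse, let $f\in\mathscr O$, and let $U$ be a strictly inclusive core-peripheral restricted optimum. Then $f\in\mathscr N$, so $f$ lies in the interior of $\mathscr N$.

By (i), $f$ is a limit of densities under which $U$ is optimal at some premium. Under such a density every restricted optimum is optimal at that premium, and hence is strictly inclusive by Lemma~\ref{lem:strict}. Thus $f\in\overline{\mathscr I}$. Since $f\notin\partial\mathscr I$, we get $f\in\mathscr I$.

Choose a neighborhood of $f$ inside $\mathscr N$ on which common bounds $L$ and $m$ hold, and let $\psi$ be the function in (i) for these bounds. For small $\varepsilon>0$, the density $f-\varepsilon\psi$ lies in this neighborhood. It has a core-peripheral restricted optimum $U'$ with $m(U')\ge m$. Part (i), applied to $f-\varepsilon\psi$, shows that $U'$ is optimal under $f$ at some premium. Since $R_f(U)\ge R_f(U')$, so is $U$.
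\end{proof}

\section{Proof of the failure of sufficiency}\label{app:counter}

\paragraph{A family of densities.} Let $\beta$ be a measure with a smooth nonnegative density, compactly supported in the relative interiors of the top faces. Let $H\ge0$ be the function, homogeneous of degree $-(N+1)$, for which $\beta=\sum_j\bar v_jH\,\mathrm{d}y|_{F_j}$. Given $s_1\in(0,\underline v)$, let $\zeta$ be smooth and nondecreasing, zero near $0$, and one on $[s_1,\infty)$. Then $f=1+\zeta(s)H$ is smooth and positive, and
\begin{equation}\label{eq:family}
\rho=N+1+s\,\zeta'(s)H,\qquad\mu^+=\mu_0+\beta,\qquad\mu_0:=\sum_j\bar v_j\,\mathrm{d}y|_{F_j}.
\end{equation}
In particular $f\in\mathscr D$, and $\rho=N+1$ on $\{s\ge s_1\}$.

\paragraph{Concentrated measures.} Let $\nu$ be a finite measure with density at least $1/3$ on a compact convex set $B$ with interior, and let $x^0$ be its barycenter. There is $\varepsilon>0$ with the following property. If $\beta'$ has the same mass and barycenter as $\nu$ and is supported within $\varepsilon$ of $x^0$, then
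\begin{equation}\label{eq:bump}
\int w\d\beta'\le\int w\d\nu
\end{equation}
for all continuous convex $w$ on $B$, with equality only if $w$ is affine.

To see this, subtract a supporting affine function at $x^0$, so that $w\ge0=w(x^0)$. Let $B$ contain the ball of radius $2r$ about $x^0$. If $|x-x^0|\le r$, then $w(x)$ is at most the average of $w$ over the ball of radius $r$ about $x$. Hence $w(x)\le k\int w\d\nu$, where $k$ depends only on $r$ and $N$. By convexity, $w\le(\varepsilon/r)k\int w\d\nu$ within $\varepsilon\le r$ of $x^0$. For small $\varepsilon$ this gives $\int w\d\beta'\le\frac12\int w\d\nu$, which proves the claim.

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Label the goods so that $1\in C$ and $N\in P$. Let $D=[0,V]^{N-1}\times[0,1]$. The construction uses a large number $s_0$, fixed in Step~2, and a number $V$ that is large given $s_0$.

The menu sells $[N-1]$ at price $1/4$ and $[N]$ at price $1/2$:
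\[
U=\max\{0,\ s-x_N-\tfrac14,\ s-\tfrac12\}.
\]
It is core-peripheral and has $m(U)=1/2$, which proves (i). Its selling cells are
\[
\Omega_1=D\cap\{s-x_N\ge\tfrac14,\ x_N\le\tfrac14\},\qquad\Omega_2=D\cap\{s\ge\tfrac12,\ x_N\ge\tfrac14\}.
\]
Take $f$ as in \eqref{eq:family} with $s_1=1/4$, so that $\rho=N+1$ on both cells. The measure $\beta$ is chosen in Step~2.

For $g\in\U_0$, put $w=g-U$. On each cell, $w$ is convex and is nonincreasing in the directions $e_j$ with $j<N$. On $\Omega_2$ it is also nonincreasing in the directions $e_N$ and $e_N-e_1$, because $\partial_Ng\le\partial_1g\le1$.

\emph{Step 1: spreading $\mu_0$.} Spread the mass of $\mu_0$ at each face point $y$ uniformly along a segment:
\begin{enumerate}[(a)]
\item $\{y-ue_j:0\le u\le V-s_0-1\}$, if $y\in F_j$ with $j<N$;
\item $\{y-ue_N:0\le u\le3/4\}$, if $y\in F_N$ and $s(y)>s_0+1$;
\item $\{y-u(e_N-e_1):0\le u\le3/4\}$, if $y\in F_N$ and $s(y)\le s_0+1$.
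\end{enumerate}
Each segment stays in the cell of $y$, and $w\ge w(y)$ along it. The resulting measure $\nu_0$ therefore satisfies $\int w\d\mu_0\le\int w\d\nu_0$.

Only (b) and (c) charge $\{s<s_0+1\}$, each with density at most $4/3$. Only (a) and (b) charge $\{s>s_0+1\}$, with total density at most $(N-1)V/(V-s_0-1)+4/3$. For large $V$ this is at most $N+2/3$. Hence the remainder
\[
\nu:=(N+1)\one_{\Omega_1\cup\Omega_2}\mathrm{d}x-\nu_0
\]
has a density between $1/3$ and $N+1$ on $\Omega_1\cup\Omega_2$.

\emph{Step 2: the choice of $\beta$.} Split the selling region into the convex blocks
\[
B_1=\Omega_1,\qquad B_2=\Omega_2\cap\{s\le s_0\},\qquad B_3=\Omega_2\cap\{s\ge s_0\}.
\]
Let $x^i$ be the barycenter of $\nu|_{B_i}$. The Lebesgue mean of $x_1$ on $B_2$ does not depend on $V\ge s_0$ and tends to infinity with $s_0$. By the bounds on the density of $\nu$, we can fix $s_0$, and then $V$, so that $x^2_1>1$. Put
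\[
h^1=(V-x^1_1)e_1,\qquad h^2=(1-x^2_N)(e_N-e_1),\qquad h^3=(1-x^3_N)e_N .
\]
The point $x^1+h^1$ lies in the relative interior of $B_1\cap F_1$. For $i=2,3$, the point $x^i+h^i$ lies in the relative interior of $B_i\cap F_N$.

Let $\beta_i$ be a smooth bump on that part of the face, with mass $\nu(B_i)$ and barycenter $x^i+h^i$. Take it so concentrated that its translate $\beta_i'$ by $-h^i$ satisfies \eqref{eq:bump} on $B_i$. Set $\beta=\beta_1+\beta_2+\beta_3$. Since $w$ is nonincreasing along $h^i$ in $B_i$,
\begin{equation}\label{eq:blocks}
\int w\d\beta_i\le\int w\d\beta_i'\le\int_{B_i}w\d\nu .
\end{equation}

\emph{Step 3: unique restricted optimality.} By \eqref{eq:R},
\[
R(U)-R(g)=\int_{\{U=0\}}g\rho\d x+\int w\d(\nu_0-\mu_0)+\sum_{i=1}^3\Bigl[\int_{B_i}w\d\nu-\int w\d\beta_i\Bigr].
\]
Every term is nonnegative, so $U$ is a restricted optimum.

Suppose that all terms vanish. Then $w=0$ on $\{U=0\}$, and $w$ is affine on each block. On $B_1$ it vanishes on the facet $\{s-x_N=1/4\}$. It is also constant along $e_1$, by equality in \eqref{eq:blocks}. So $w=0$ on $B_1$. On $B_2$ it then vanishes on the two facets $\{s=1/2\}$ and $\{x_N=1/4\}$, so it is zero there. On $B_3$ it vanishes on the facets $\{s=s_0\}$ and $\{x_N=1/4\}$, so it is zero there too. This proves (ii).

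\emph{Step 4: a profitable lottery.} The function $(s_0-s)^+$ is zero on the segments (a) and (b), and constant on each segment (c). It is zero on $B_3$. On $B_2$ it is affine and constant along $h^2$. Therefore
\begin{equation}\label{eq:neutral}
\int_{\Omega_2}(s_0-s)^+\d\mu^+=\int_{\Omega_2}(s_0-s)^+\rho\d x .
\end{equation}
Fix any $\theta>0$. Add the option that gives $[N]$ with probability $1-\varepsilon$ and good $N$ alone with probability $\varepsilon$, at the price $\frac12-\varepsilon(s_0-\theta)$. Its utility is $s-\frac12+\varepsilon\varphi$, where
\[
\varphi:=s_0-s-\theta(1-x_N).
\]
On $\Omega_2$ the buyer's utility rises by $\varepsilon\varphi^+$. Elsewhere it rises by at most $\varepsilon s_0$, and only on the set $\{0<\max\{\frac12-s,\frac14-x_N\}<\varepsilon s_0\}$, whose volume is $O(\varepsilon)$. On the top faces, $\varphi^+=(s_0-s)^+$. By \eqref{eq:R} and \eqref{eq:neutral}, revenue rises by at least
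\[
\varepsilon\int_{\Omega_2}\bigl[(s_0-s)^+-\varphi^+\bigr]\rho\d x-O(\varepsilon^2).
\]
The integrand is nonnegative, and it is positive on the interior of $B_2$. The gain is thus positive for small $\varepsilon$, which proves (iii).
\end{proof}

\begin{remark}[Finite thresholds without weak core regularity]\label{rem:irregular}
In the example, let $G(u)$ be the mass of $\Omega_2\cap\{s\le u\}$ under $\rho\,\mathrm{d}x-\mu^+$. By \eqref{eq:neutral}, $\int_0^{s_0}G=0$, while $G>0$ on $(1/2,1)$. So $G(u)<0$ for some $u$, which violates first-order dominance in $s$ on $\Omega_2$. The violation persists under $f+\varepsilon\psi$ for small $\varepsilon>0$. Under that density $U$ has a finite threshold, by Theorem~\ref{thm:generic}(i).
\end{remark}

\begin{remark}[An open set of densities with a finite threshold]\label{rem:open}
Take any box, and take $p\in(0,\underline v)$ with $\sum_j\bar v_j/(\bar v_j-p)<N+1/2$. Spread $\mu_0|_{F_j}$ uniformly in the direction $-e_j$ down to $x_j=p$. The remainder of $(N+1)\one_{\{s\ge p\}}\mathrm{d}x$ has density above $1/2$ on $\{s\ge p\}$; let $x^0$ be its barycenter. Let $\beta$ be a sufficiently concentrated bump on a top face, with the mass of the remainder and a barycenter that exceeds $x^0$ in every coordinate. Define $f$ by \eqref{eq:family} with $s_1=p/2$.

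For $\tilde f$ near $f$, there is $\tilde p$ near $p$ with $\int_{\{s\ge\tilde p\}}\tilde\rho=\|\tilde\mu^+\|$. Spread $\tilde\mu^+-\beta$ in the same way down to $x_j=\tilde p$. The new remainder has the mass of $\beta$, a density of at least $1/3$, and a barycenter near $x^0$. Hence \eqref{eq:bump} applies to the translate of $\beta$ to that barycenter, and the translation is downward.

For $W\in\U_1$, the function $W-(s-\tilde p)^+$ is convex and nonincreasing on $\{s\ge\tilde p\}$ and is nonnegative elsewhere. As in Step~3, $R_{\tilde f}(W)\le R_{\tilde f}((s-\tilde p)^+)$. Pure bundling is core-peripheral for every core. So every density near $f$ has a core-peripheral menu with $\alpha^*\le1$.
\end{remark}

\section{Proofs for the applications}\label{app:apps}

\begin{proof}[Proof of Proposition~\ref{prop:pure}]
On $D$, every restricted menu is an average of posted prices $(t-p)^+$ with $p\in[0,\bar s]$, and $R((t-p)^+)=\pi(p)$. If pure bundling is optimal at some premium, then so is the posted price at every maximizer of $\pi$. Lemma~\ref{lem:strict} places each of these maximizers below $\underline v$.

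Conversely, suppose all maximizers lie below $\underline v$. By continuity of $\pi$, a number $h$ as in the statement exists. Take $\theta=h/\bar s$. The right side of \eqref{eq:reduce} is affine in $g$, so it suffices to bound it at $g=(t-p)^+$. If $p\le\underline v-h$, its last term is zero, because $t\ge\underline v$ on the top faces. If $p>\underline v-h$, that term is at most $h\|\mu^+\|\le\max\pi-\pi(p)$. In both cases the right side is at most $\max\pi$. Pure bundling is therefore optimal at $\alpha=\bar s/h$.

At every larger premium, all optimal menus are posted prices for the grand bundle, by Step~3 of Appendix~\ref{app:main}. On $[0,\underline v]$, the function $\pi(p)=\int(t-p)\d\mu^+-\int(t-p)^+\rho\d x$ is strictly concave, as observed by \citet{Z}. The optimal price is therefore unique.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:weak}]
Necessity is Lemma~\ref{lem:strict}. For sufficiency, let $m(U)>0$ and $\delta=\min\{\delta_0,m(U)/4\}$, and let $\gamma$ be a monotone plan.

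Fix $g\in\U_0$ and a pair $(y,x)$ of the plan. Write $(t,z)$ for the coordinates of $x$, and put $c=c(y-x)\ge0$. Every option of $g$ rises by at most $\lambda c$ from $x$ to $y$, so $g(y)\le g(t+c,z)$. Hence
\[
[U(y)-U(x)]-[g(y)-g(x)]\ge\int_0^cr_g(t+v,z)\d v\ge0 .
\]

If $x\in Z$, then $c\ge\tau$. There are three cases:
\begin{itemize}
\item If $b(z)>0$, then $U(x)<\tau$, so $c=U(y)-U(x)\ge m(U)-\tau\ge\tau$.
\item If $b(z)=0$ and $y\in F_j$ with $j\in C$, then $t<\tau$, so $c\ge\bar v_j-\tau\ge\tau$.
\item If $b(z)=0$ and $y\in F_j$ with $j\in P$, then $c\ge-t+(\bar v_j-z_j)\ge\tau$.
\end{itemize}

Integrate against $\gamma$, and discard the nonnegative term $\int_{\{U=0\}}g\rho$ in \eqref{eq:R}. This gives $R(U)-R(g)\ge J(g)/L$. So $U$ is a restricted optimum and $J\le L\Delta$. Lemma~\ref{lem:entry} gives $E_\delta\le K\Delta$, and Lemma~\ref{lem:reduce} gives $\alpha^*(U)\le K$.
\end{proof}

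\end{document}
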